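\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stein fillings with large pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit closed contact $3$-manifolds whose Stein fillings require Lefschetz fibrations with arbitrarily large fibers.
Hence the Stein fillings of a contact $3$-manifold cannot, in general, be obtained from the positive factorizations of finitely many monodromies.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Loi and Piergallini \cite{LP}, Akbulut and Ozbagci \cite{AO} and Giroux \cite{Gi} translate the study of Stein fillings into the language of mapping class groups (see also \cite{Pl}).
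Every Stein filling of a closed contact $3$-manifold $(Y,\xi)$ is a Lefschetz fibration over the disk, and so it is described by a factorization into right-handed Dehn twists of the monodromy of an open book supporting $\xi$.
The open book depends on the filling. This paper is about whether that dependence can be removed.

Let us say that an open book $(\Sigma,\phi)$ \textit{yields} a $4$-manifold $W$ if $W$ is diffeomorphic to the Lefschetz fibration given by some positive factorization of $\phi$.
Wendl \cite{Wen} proved that a planar open book yields every Stein filling of the contact manifold which it supports.
For planar contact manifolds, the classification of Stein fillings is thereby reduced to a problem about one mapping class.

In higher genus an arbitrary supporting open book will not do.
Giroux asked whether every open book of a Stein fillable contact manifold has a positive factorization (see \cite{Wen}).
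Counterexamples were found by Wand \cite{Wa} and by Baker, Etnyre and Van Horn-Morris \cite{BEV}, and Brejevs and Wand \cite{BW} showed that they exist on every nonplanar page.
These examples show that an open book may be badly chosen, but they do not exclude a good choice.
Indeed, any finite set of Stein fillings of $(Y,\xi)$ is yielded by one open book, namely a common positive stabilization of the open books on their boundaries.
A single open book can also yield infinitely many fillings \cite{OS}, even when it is planar \cite{Ba2}, and in higher genus it can yield fillings of unbounded Euler characteristic \cite{BV,DKP,BMV}.
As far as we know, the following form of the problem has remained open.

\begin{ques}\label{question}
Does every closed contact $3$-manifold have a supporting open book which yields all of its Stein fillings?
If not, do finitely many open books suffice?
\end{ques}

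To measure the failure, define the \textit{page size} $p(W)$ of a Stein domain $W$ to be the least value of $b_1(\Sigma)$ over all Lefschetz fibrations $W\to D^2$ with bordered fiber $\Sigma$.
Here we allow achiral fibrations, and we impose no condition on the boundary open book.
Thus $p(W)$ is an invariant of the smooth manifold $W$.
If finitely many open books yield all Stein fillings of $(Y,\xi)$, then $p$ is bounded on these fillings.
The obvious lower bound for $p(W)$ is the rank of $\pi_1(W)$. It is of no use here, because $\pi_1(Y)\to\pi_1(W)$ is onto for every Stein filling $W$.

Both parts of Question~\ref{question} turn out to have a negative answer.

\begin{thm}\label{main}
There are infinitely many closed hyperbolic $3$-manifolds $Y$ carrying a contact structure $\xi$ such that the Stein fillings of $(Y,\xi)$ have unbounded page size.
\end{thm}

\begin{cor}\label{cor}
Let $(Y,\xi)$ be as in Theorem~\ref{main}.
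Given finitely many open books on $Y$ and an integer $m\geq 0$, there is a Stein filling of $(Y,\xi)$ which is not yielded by any open book obtained from one of them by at most $m$ stabilizations.
\end{cor}

One might hope for better behavior when the contact structure comes from complex geometry.
Let $Y_{h,k}$ be the contact manifold supported by the open book whose page has genus $h$ and one boundary component, and whose monodromy is the $k$-th power of the boundary twist.
For $h,k\geq 1$ this is the link of a normal surface singularity with its canonical contact structure (cf.\ \cite{GM,PS}).

\begin{thm}\label{link}
There are positive integers $h$ and $k_0$ such that, for every $k\geq k_0$, no finite set of open books yields all Stein fillings of $Y_{h,k}$.
\end{thm}

The proofs have two parts.
First we show that every Stein domain embeds in a filling of one fixed $Y_{h,k}$, in such a way that a given homomorphism from its fundamental group to a group with a fixed number of generators extends (Proposition~\ref{embed}).
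Then we show that two fillings with small pages can differ only by a fourth homology class which is swept out by small surfaces (Proposition~\ref{narrow}), and that groups with $110$ generators have classes which are arbitrarily hard to sweep out (Proposition~\ref{wide}).
The use of negative curvature to bound the genus of a sweepout is due to Bachman, Cooper and White \cite{BCW} for $3$-manifolds, and to Hass and Scott \cite{HS} in higher dimensions.

\section{Preliminaries}

Manifolds are connected and oriented.
We write $\Sigma_g^b$ for a compact surface of genus $g$ with $b$ boundary components, $\Gamma(\Sigma)$ for the mapping class group of $\Sigma$ relative to its boundary, and $t_c$ for the right-handed Dehn twist about a simple closed curve $c$.
If $\partial\Sigma$ is connected, the base point lies on $\partial\Sigma$, and $t_\partial$ denotes the boundary twist, which is central.
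Homomorphisms from fundamental groups with different base points are compared up to conjugation.
We refer to \cite{FM} for mapping class groups and to \cite{Et} for open books.

\begin{defn}
Let $\Sigma$ be a compact surface with nonempty boundary.
An \textit{achiral Lefschetz fibration} with fiber $\Sigma$ is obtained from $\Sigma\times D^2$ by attaching $2$-handles along curves $v_1,\ldots,v_m$ in distinct fibers over $\partial D^2$, each with framing $\pm1$ relative to the fiber.
It is a \textit{Lefschetz fibration} if all the framings are $-1$. In this case its boundary has the open book $(\Sigma,t_{v_1}\cdots t_{v_m})$.
\end{defn}

Two opposite pages of the boundary open book of an achiral Lefschetz fibration $W$ form a Heegaard surface of genus $b_1(\Sigma)$ in $\partial W$.
We call this the \textit{induced splitting}.
Stabilizing the fibration does not change $W$, and it stabilizes the induced splitting once.

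\begin{defn}
Let $\partial\Sigma$ be connected, and let $\rho:\pi_1(\Sigma)\to G$ be a homomorphism.
Put $\Gamma_\rho=\{f\in\Gamma(\Sigma)\mid \rho f_*=\rho\}$.
For $f,f'\in\Gamma_\rho$ we write $f\leq f'$ if $f^{-1}f'$ is a product, possibly empty, of right-handed twists about nonseparating curves killed by $\rho$.
A connected subsurface is \textit{null} if $\rho$ is trivial on its fundamental group.
\end{defn}

If $\rho$ kills $c$, then $t_c\in\Gamma_\rho$.
Hence every mapping class supported in a null subsurface belongs to $\Gamma_\rho$.
The set of twists allowed in the definition is invariant under conjugation by $\Gamma_\rho$. It follows that
\[
f_1\leq f_1' \ \text{ and } \ f_2\leq f_2' \quad\Longrightarrow\quad f_1f_2\leq f_1'f_2'.
\]
We use this rule without further mention.

\begin{lem}\label{handles}
Let $V$ be a Stein domain whose contact boundary is supported by $(\Sigma,\phi)$, and let $\sigma:\pi_1(V)\to G$ induce $\rho$ on the page.
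Suppose that $\Sigma'$ has connected boundary and is obtained from $\Sigma$ by attaching bands, that $\rho':\pi_1(\Sigma')\to G$ extends $\rho$, and that $\phi\leq\phi'$ in $\Gamma_{\rho'}$.
Then one can attach Stein handles to $V$ to obtain a Stein domain $V'$ whose boundary is supported by $(\Sigma',\phi')$, so that $\sigma$ extends to $\pi_1(V')$ and induces $\rho'$ on the new page.
\end{lem}

\begin{proof}
Attaching a band to the page corresponds to attaching a Stein $1$-handle.
It adds the same free generator to $\pi_1(\Sigma)$ and to $\pi_1(V)$.
Multiplying the monodromy by $t_c$, with $c$ nonseparating, corresponds to attaching a Stein $2$-handle along a Legendrian realization of $c$ (see \cite{El,Et}).
The homomorphism extends over this handle because it kills $c$.
\end{proof}

Fix $r\geq 2$, and let $F_r$ be the free group of rank $r$.
We regard each of the surfaces $\Sigma_r^1\subset\Sigma_{r+1}^1\subset\cdots$ as lying in the interior of the next, and for $g>r$ we put
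\[
U_g=\Sigma_g^1\setminus\operatorname{int}\Sigma_r^1\cong\Sigma_{g-r}^2 .
\]
Collapsing $U_g$ to a point gives a closed surface of genus $r$.
Composing with a fixed epimorphism from its fundamental group to $F_r$, we obtain
\[
\lambda_g:\pi_1(\Sigma_g^1)\to F_r ,
\]
for which $U_g$ is null.
The next lemma is classical (cf.\ \cite{GKZ}).

\begin{lem}\label{normal}
Any two epimorphisms $\lambda,\lambda':\pi_1(\Sigma_g^1)\to F_r$ which kill the boundary differ by an element of $\Gamma(\Sigma_g^1)$.
If $T$ and $T'$ are one-holed tori which are null for $\lambda$ and $\lambda'$ respectively, this element can be chosen to match $T$ with $T'$.
\end{lem}

\begin{proof}
Cap the boundary with a disk $D$, and represent $\lambda$ by a map from the closed surface to a wedge of $r$ circles.
Take the preimage of one regular value in each circle, and extend the isotopy classes of its essential components to a pants decomposition.
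All curves of this decomposition are killed by $\lambda$.
So $\lambda$ factors through $\pi_1(H)$ for a handlebody $H$ bounded by the surface.
By Nielsen reduction, $\pi_1(H)$ has a basis whose first $r$ elements map to the standard basis of $F_r$ and whose other elements map to $1$.
Every automorphism of $\pi_1(H)$ is induced by an orientation preserving diffeomorphism of $H$ which fixes $D$.
This gives the first statement.
For the second, write $\Sigma_g^1$ as the boundary connected sums $E\natural T$ and $E'\natural T'$, and apply the first statement to $E$ and $E'$.
\end{proof}

Our pairs of fillings come from the following decomposition theorem.

\begin{prop}[Baykur \cite{Ba1}]\label{baykur}
Every closed oriented smooth $4$-manifold can be written as $V_1\cup(-V_2)$, where $V_1$ and $V_2$ are Stein domains glued by a contactomorphism of their boundaries.
\end{prop}

Next we give a discrete notion of a two-parameter sweepout by small surfaces.
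Let $C_*(G)$ be the integral bar complex of a group $G$, and let $\|\cdot\|$ be its $\ell^1$-norm.
Homomorphisms of groups do not increase this norm.

\begin{defn}\label{width}
Let $w\geq1$. A class $u\in H_4(G;\Z)$ has \textit{width at most $w$} if there are a $2$-complex $B$, a cellular $2$-cycle $\beta$ of $B$, and homomorphisms
$\Psi:C_j(B)\to C_{j+2}(G)$ for $j=0,1,2$, such that
\begin{itemize}
\item[(i)] $\partial\Psi=\Psi\partial$ (so vertices are sent to cycles), and $\Psi(\beta)$ represents $u$;
\item[(ii)] every $2$-cell of $B$ has at most $w$ sides, and $\|\Psi(e)\|\leq w$ for every cell $e$.
\end{itemize}
\end{defn}

Note that the number of cells of $B$ is not restricted.
To bound the width from below, we use integral currents in the sense of Ambrosio and Kirchheim \cite{AK}.
An $L$-Lipschitz map multiplies the mass $\mathbf M$ of a $j$-dimensional current by at most $L^j$.
We also need the following facts.

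\begin{prop}\label{currents}
Let $\widetilde K$ be a complete $\mathrm{CAT}(-1)$ space, and let $S^4$ be the unit sphere.

{\rm (1) (Reshetnyak \cite{Re})} Every geodesic triangle in $\widetilde K$ is spanned by a $1$-Lipschitz image of its solid comparison triangle in $\mathbb H^2$. In particular, it bounds an integral current of mass at most $\pi$.

{\rm (2) (Wenger \cite{Weng})} For $j\geq1$, every integral $j$-cycle $z$ in $\widetilde K$ bounds an integral current of mass at most $D_j\mathbf M(z)^{(j+1)/j}$, where $D_j$ depends only on $j$.

{\rm (3) (Federer and Fleming \cite{FF})} There is $c_0\geq1$ such that every integral cycle $z$ of dimension $2$ or $3$ in $S^4$ bounds an integral current of mass at most $c_0\mathbf M(z)$. Every integral $4$-cycle in $S^4$ is an integer multiple of $[S^4]$.
\end{prop}

\section{Proofs of the main results}

Our first goal is the following embedding theorem.

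\begin{prop}\label{embed}
For every $r\geq2$ there are $h,k_0\geq1$ with the following property.
Let $V$ be a Stein domain, let $G$ be a group generated by $r$ elements, and let $\sigma:\pi_1(V)\to G$ be a homomorphism.
Then, for every $k\geq k_0$, there is a cobordism $C$ from $\partial V$ to $Y_{h,k}$, built from Stein handles, such that $\sigma$ extends to $\pi_1(V\cup C)$.
\end{prop}

We need three lemmas. For each $g>r$, fix a one-holed torus $T_0\subset U_g$.

\begin{lem}\label{relator}
For infinitely many $g\geq r+3$, the twist $t_\partial\in\Gamma(\Sigma_g^1)$ is a product of right-handed twists about nonseparating curves killed by $\lambda_g$, one of which lies in $T_0$.
\end{lem}

\begin{proof}
Let $Q$ be the product of $\mathbb{CP}^1$ and a curve of genus $r$, let $L$ be a very ample class on $Q$, and let $d\geq3$.
A member of $|dL|$ whose only singularity is one node is irreducible.
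Otherwise it would be $D_1+D_2$ with $D_1\cdot D_2=1$ and $D_i^2=dL\cdot D_i-1\geq2$, against the Hodge index theorem.

Since $dL$ separates $3$-jets, some member has an ordinary cusp at a given point.
Arbitrarily close to it there is a member which has a node at that point and is smooth elsewhere.
Take a Lefschetz pencil through the latter.
A nearby smooth member meets a Milnor ball of the cusp in a one-holed torus $T$, which contains the vanishing cycle of the node.

Blow up the base points, and remove a neighborhood of one exceptional section.
This gives a factorization of $t_\partial\in\Gamma(\Sigma_g^1)$ into twists about nonseparating curves.
These curves, the boundary, and all loops in $T$ are killed by an epimorphism $\pi_1(\Sigma_g^1)\to\pi_1(Q)\to F_r$.
By Lemma~\ref{normal} we may identify this epimorphism with $\lambda_g$, and $T$ with $T_0$.
Finally, $g\to\infty$ as $d\to\infty$.
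\end{proof}

We call such a genus $g$ \textit{admissible}.
We now conjugate this factorization so that it contains a prescribed twist, a familiar device (see, for example, \cite{Mo}).
Let $g$ be admissible, and let $\rho$ be the composition of $\lambda_g$ with any homomorphism from $F_r$.
All nonseparating curves of a null subsurface are equivalent under $\Gamma_\rho$, and $t_\partial$ is central. Hence
\begin{equation}\label{one}
1\leq t_c\leq t_\partial
\end{equation}
for every nonseparating curve $c$ of a null subsurface containing $T_0$.
The group $\Gamma(U_g)$ is generated by twists about nonseparating curves. So for every $f\in\Gamma(U_g)$ there is $j\geq0$ with
\begin{equation}\label{two}
t_\partial^{-j}\leq f\leq t_\partial^{\,j}.
\end{equation}

The next lemma is a version of the argument which produces arbitrarily long positive factorizations in \cite{BV,DKP,BMV}.

\begin{lem}\label{powers}
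Let $h$ be admissible, and let $\delta\subset\Sigma_h^1$ be the boundary of $\Sigma_{r+2}^1$.
There is $k_1$ such that $t_\delta^N\leq t_\partial^{k_1}$ in $\Gamma_{\lambda_h}$ for all $N\geq0$.
\end{lem}

\begin{proof}
Choose a chain $a_1,a_2,a_3$ in $U_h$ whose neighborhood has nonseparating boundary curves $d_1,d_3$.
By the chain relation,
\[
t_{a_1}^4t_{a_3}^4\leq(t_{a_1}t_{a_2}t_{a_3})^4=t_{d_1}t_{d_3}.
\]
For $i=1,3$ take $f_i\in\Gamma(U_h)$ with $f_i(a_i)=d_i$. By \eqref{two}, there is $j$ with $f_i^{\pm1}\leq t_\partial^{\,j}$.
Then $t_{d_i}^N=f_it_{a_i}^Nf_i^{-1}\leq t_\partial^{2j}t_{a_i}^N$, and so
\[
t_{a_1}^{4N}t_{a_3}^{4N}\leq t_{d_1}^Nt_{d_3}^N\leq t_\partial^{4j}\,t_{a_1}^Nt_{a_3}^N .
\]
Therefore $t_{a_1}^N\leq t_{a_1}^{3N}t_{a_3}^{3N}\leq t_\partial^{4j}$.
By conjugation, $t_c^N\leq t_\partial^{4j}$ for every nonseparating curve $c\subset U_h$ and every $N\geq0$.

Both sides of $\delta$ in $U_h$ have positive genus.
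On each side, choose a pair of pants bounded by $\delta$ and two nonseparating curves; call these curves $c_1,c_2$ and $c_3,c_4$.
The lantern relation on the union of the two pairs of pants reads $t_\delta t_xt_y=t_{c_1}t_{c_2}t_{c_3}t_{c_4}$.
The curves $x$ and $y$ are nonseparating, since their homology classes have the form $\pm[c_1]\pm[c_3]\neq0$.
Thus $t_\delta^N\leq t_{c_1}^Nt_{c_2}^Nt_{c_3}^Nt_{c_4}^N\leq t_\partial^{16j}$.
\end{proof}

The third lemma lowers the genus of an open book without changing the contact manifold.
Fix a one-holed torus $T$ in the interior of $U_{r+1}$.
For $j\geq1$, regard $\Sigma_{r+j+1}^1$ as the surface obtained from $\Sigma_{r+1}^1$ by replacing $T$ with $\Sigma_{j+1}^1$.

\begin{lem}\label{refiber}
There are mapping classes $\psi_j\in\Gamma(\Sigma_{j+1}^1)$, $j\geq1$, such that for all $n\geq1$ and $N\geq0$ the open books
\[
(\Sigma_{r+n+1}^1,\ \psi_nt_\partial^N)\qquad\text{and}\qquad(\Sigma_{r+2}^1,\ \psi_1t_\partial^N)
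\]
can be realized on one $3$-manifold so that they support the same contact structure.
They coincide outside a submanifold $M$, which is the mapping torus of $\psi_n$ in the first open book and of $\psi_1$ in the second.
\end{lem}

\begin{proof}
Fix a Liouville form $\mu$ on $\Sigma_{r+1}^1$.
Choose an annulus around a nonseparating curve in $T$, with coordinates $(s,x)\in(-s_0,s_0)\times\R/\Z$ in which $d\mu=ds\wedge dx$.
Since the curve is nonseparating, there is a smooth map $\zeta:T\to\R/\Z$ which equals $x$ on the annulus and $0$ near $\partial T$.
Let $\theta\in\R/\Z$ be the second coordinate of $T\times S^1$, and put
\[
\theta_j=\theta+(j-1)\zeta:T\times S^1\to\R/\Z .
\]
Near the knot $\gamma=\{s=0,\ \theta=x\}$ we use the coordinates $(x,s,u)$, where $u=x-\theta$. There we have $\theta_j=jx-u$.

Let $D$ be a small disk about the origin of the $(s,u)$-plane.
Let $M$ be obtained from $T\times S^1$ by replacing the neighborhood $(\R/\Z)\times D$ of $\gamma$ with $(\R/\Z)\times T'$, where $T'$ is a one-holed torus whose boundary collar is identified with that of $D$.
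Extend $u$ from this collar to a real function on $T'$, and extend $\theta_j$ by the formula $jx-u$.
Then $\theta_j:M\to\R/\Z$ is a fibration which equals $\theta$ near $\partial M$.
Its fiber is $T$ with $j$ disks replaced by copies of $T'$, that is, $\Sigma_{j+1}^1$.
Let $\psi_j$ be its monodromy.
Up to isomorphism relative to the boundary, this fibration does not depend on the size of $D$ or on the extension of $u$.

Now fix $n$. Choose a function $\chi(s)$ with compact support in $(-s_0,s_0)$ such that $\chi'=-1$ near $0$ and $\chi'<1/n$ everywhere.
Put $\eta=\mu+\chi(s)\,d\theta$ on $T\times S^1$. For $j\in\{1,n\}$ we have
\[
d\theta_j\wedge d\eta=\bigl(1-(j-1)\chi'(s)\bigr)\,d\theta\wedge d\mu>0,
\]
where $\chi=0$ outside the annulus.
Near $\gamma$ we have $d\eta=ds\wedge du$.
After subtracting from $\eta$ the differential of a function supported near $\gamma$, and shrinking $D$, we may therefore assume that
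\[
\eta=\tfrac12(s\,du-u\,ds)+c\,dx
\]
on a neighborhood of $(\R/\Z)\times D$, for some constant $c$.
Choose a Liouville form $\mu'$ on $T'$ which equals $\frac12(s\,du-u\,ds)$ near $\partial T'$, and put $\eta=\mu'+c\,dx$ on $(\R/\Z)\times T'$.
On this piece, $d\theta_j\wedge d\eta=j\,dx\wedge d\mu'>0$.
We have obtained a $1$-form $\eta$ on $M$, equal to $\mu$ near $\partial M$, such that $d\eta$ is positive on the fibers of both $\theta_1$ and $\theta_n$.

The mapping torus of $t_\partial^N$ on $\Sigma_{r+1}^1$ contains $T\times S^1$. Replace this part with $M$.
Outside $M$, extend both $\theta_1$ and $\theta_n$ by $\theta$, and extend $\eta$ by interpolating between $\mu$ and its pullback under $t_\partial^N$, as in \cite{TW}.
For a large constant $c'$, the form $\eta+c'd\theta_1$ is a contact form, and it extends over the binding solid torus in the usual way.
Its differential is positive on the pages of both open books, and it is positive on their common binding.
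\end{proof}

\begin{proof}[Proof of Proposition~\ref{embed}]
Fix an admissible $h$.
By Lemma~\ref{powers} and \eqref{two}, there is $k_0\geq1$ such that
\begin{equation}\label{three}
\psi_1t_\delta^N\leq t_\partial^k\quad\text{in }\Gamma_{\lambda_h}\quad\text{for all }N\geq0\text{ and }k\geq k_0 .
\end{equation}
The numbers $h$ and $k_0$ depend only on $r$.
Now let $V$, $G$, $\sigma$ be given. Choose an epimorphism $F_r\to G$, and let $\rho_g$ be its composition with $\lambda_g$.

By \cite{LP,AO,Pl} and stabilization, $V$ has a Lefschetz fibration whose fiber $\Sigma$ has connected boundary, whose vanishing cycles $v_1,\ldots,v_m$ are nonseparating, and whose boundary open book $(\Sigma,\phi)$ supports the contact structure.
The homomorphism $\rho:\pi_1(\Sigma)\to G$ induced by $\sigma$ kills each $v_i$.

We enlarge $\Sigma$ as follows.
For each $i$, choose a properly embedded arc which meets $v_i$ once, and attach a band at its ends.
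Extend $\rho$ so that it kills the union of the arc and the core of the band.
Then $v_i$ is a nonseparating curve of a null one-holed torus $T_i$.
Attach further bands to make the boundary connected, extend $\rho$ arbitrarily, and call the new surface $\Sigma'$.
Since $\pi_1(\Sigma')$ is free, $\rho$ lifts to a homomorphism $\lambda$ to $F_r$.
Extend $\lambda$ to the double of $\Sigma'$ by the folding map, and remove a disk from the second half of the double.
The new boundary is killed by $\lambda$.
Take the boundary connected sum with a copy of $\Sigma_r^1$ on which $\lambda$ is the restriction of $\lambda_h$, so that $\lambda$ becomes onto.
Finally, add at least one null one-holed torus by boundary connected sum, so that the genus $g$ becomes admissible.

By Lemma~\ref{normal}, we may identify the result with $(\Sigma_g^1,\lambda_g)$, and the last torus with $T_0$.
Thus $\Sigma_g^1$ is obtained from $\Sigma$ by attaching bands, $\rho_g$ extends $\rho$, and each $T_i$ with $i\geq1$ is disjoint from $T_0$.
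Joining $T_i$ to $T_0$ by a band gives a subsurface which is null for $\rho_g$.
Hence $t_{v_i}\leq t_\partial$ by \eqref{one}.
Put $n=g-r-1$. Applying \eqref{two} to $\psi_n$, we find $N\geq0$ such that
\[
\phi\leq t_\partial^m\leq\psi_nt_\partial^N\quad\text{in }\Gamma_{\rho_g}.
\]
By Lemma~\ref{handles}, we can enlarge $V$ to a Stein domain $V'$ whose boundary is supported by $(\Sigma_g^1,\psi_nt_\partial^N)$, and extend $\sigma$ so that it induces $\rho_g$ on the page.

By Lemma~\ref{refiber}, $\partial V'$ is also supported by $(\Sigma_{r+2}^1,\psi_1t_\delta^N)$.
We claim that $\sigma$ induces $\rho_{r+2}$ on this page.
The group $\pi_1(M)$ is generated by the loops in the fiber $\Sigma_{n+1}^1$, which $\rho_g$ kills, and by a circle $\{q\}\times S^1$ with $q\in\partial T$.
This circle is homotopic in $\partial V'$ to a power of the binding, which $\rho_g$ also kills.
So $\sigma$ is trivial on $\pi_1(M)$.
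The two pages agree outside $M$, and the claim follows.

The inequality \eqref{three} holds in $\Gamma_{\rho_h}$ as well, since $\rho_h$ factors through $\lambda_h$.
A second application of Lemma~\ref{handles}, with $\Sigma_{r+2}^1\subset\Sigma_h^1$, enlarges $V'$ to a filling of $Y_{h,k}$ over which $\sigma$ extends.
\end{proof}

We turn to the obstruction.
The decomposition in the next proof is a slight generalization of a multisection \cite{IN}; see \cite{IS} for its relation to Lefschetz fibrations.

\begin{prop}\label{narrow}
For every $g\geq2$ there is $w(g)$ with the following property.
Let $Z=W_1\cup(-W_2)$ be a closed $4$-manifold, where $W_1$ and $W_2$ are achiral Lefschetz fibrations which induce the same genus-$g$ splitting of their common boundary.
Then, for every homomorphism $\pi_1(Z)\to G$, the image of $[Z]$ in $H_4(G;\Z)$ has width at most $w(g)$.
\end{prop}

\begin{proof}
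\textit{Step 1: cutting $Z$ into sectors.}
Consider one of the two fibrations, with fiber $\Sigma$.
We may assume that all of its attaching circles lie in the handlebody $\Sigma\times I$, where $I$ is a half of $\partial D^2$.
Let $S=\partial(\Sigma\times I)$, and attach the handles one at a time.
Each attachment changes this handlebody by a surgery in its interior.
The result is again a product $\Sigma\times I$, in which the remaining attaching circles lie on level surfaces.
Thus the fibration is the union of $\Sigma\times D^2$ and the traces of these surgeries, with the vertical boundary of each trace collapsed onto $S$.

Doing this for both fibrations, we write $Z$ as a cyclic union of sectors $X_1,\ldots,X_m$ around a closed surface $S$ of genus $g$.
Here $\partial X_i=H_i\cup_S H_{i+1}$, the $H_i$ are handlebodies, and $H_{m+1}=H_1$.
There are finitely many surfaces $\Sigma$ with $b_1(\Sigma)=g$, and finitely many types of curves on each of them.
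So the triples $(X_i;H_i,H_{i+1})$ belong to a finite list of diffeomorphism types which depends only on $g$.
Each $X_i$ is homotopy equivalent to a surface $\Sigma$ with at most one disk attached along a simple closed curve.
Hence $\pi_1(X_i)$ is free, or is the free product of a free group and a closed surface group. In particular, its homology vanishes in degrees at least $3$.

Put $P=\pi_1(S)$, and write $\pi_1(H_i)=P/N_i$ and $\pi_1(X_i)=P/M_i$.
All of these groups map compatibly to $G$. We use the same symbol for a chain and for its images.

\textit{Step 2: recognizing the fundamental class.}
Suppose that chains $z\in C_2(P)$, $b_i\in C_3(P/N_i)$ and $q_i\in C_4(P/M_i)$, with indices modulo $m$, satisfy
\begin{equation}\label{system}
\partial z=0,\qquad[z]=[S],\qquad\partial b_i=z,\qquad\partial q_i=b_i-b_{i+1}.
\end{equation}
We claim that the cycle $\sum q_i\in C_4(G)$ represents the image of $\pm[Z]$.
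One solution of \eqref{system} is given by compatible singular fundamental chains of $S$, $H_i$ and $X_i$ with all vertices at the base point, and for this solution the claim is clear.
It remains to see that the class does not depend on the solution.
If $z$ is changed by $\partial e$, we may change each $b_i$ by $e$ and keep the $q_i$.
For fixed $z$, two choices of $b_i$ differ by a boundary $\partial d_i$, since $P/N_i$ is free. We may then change $q_i$ by $d_i-d_{i+1}$, which does not affect $\sum q_i$.
For fixed $z$ and $b_i$, two choices of $q_i$ differ by a boundary, since $H_4(P/M_i)=0$.
This proves the claim.

\textit{Step 3: finitely many model chains.}
Let $\mathcal A=\operatorname{Aut}^+(P)$.
This is the mapping class group of $S$ with a marked point, so it is finitely presented.
It acts transitively on the kernels of the maps from $P$ to fundamental groups of handlebodies bounded by $S$. Fix one such kernel $N_0$.
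Its stabilizer $\mathcal A_0$ is an extension of the handlebody group by $P$, and so it is finitely generated \cite{Su}.

By Step 1, there is a finite set $\mathcal T$ of pairs $(\tau,M)$, depending only on $g$, such that each triple $(N_i,N_{i+1},M_i)$ equals $\alpha_i(N_0,\tau N_0,M)$ for some $\alpha_i\in\mathcal A$ and $(\tau,M)\in\mathcal T$.
Here $\tau\in\mathcal A$, the normal subgroup $M$ contains $N_0$ and $\tau N_0$, and $H_3(P/M)=0$.
We add to $\mathcal T$ the pairs $(\tau,N_0)$, where $\tau$ runs over a finite symmetric generating set of $\mathcal A_0$.

Let $\mathcal C$ be the Cayley $2$-complex of a finite presentation of $\mathcal A$ whose generators include all these $\tau$.
Fix a cycle $z_0\in C_2(P)$ representing $[S]$.
Since $\mathcal A$ preserves $[S]$ and $H_3(P)=0$, the assignment $\Psi(\alpha)=\alpha z_0$ on vertices extends to an $\mathcal A$-equivariant chain map
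\[
\Psi:C_j(\mathcal C)\to C_{j+2}(P),\qquad j=0,1,2.
\]
Fix $b\in C_3(P/N_0)$ with $\partial b=z_0$. For $\alpha\in\mathcal A$ we then have $\alpha b\in C_3(P/\alpha N_0)$.
For $(\tau,M)\in\mathcal T$, let $e_\tau$ be the edge of $\mathcal C$ from $1$ to $\tau$, and choose $q_{\tau,M}\in C_4(P/M)$ with
\[
\partial q_{\tau,M}=b+\Psi(e_\tau)-\tau b .
\]
This is possible because the right-hand side is a cycle.
Up to the action of $\mathcal A$, which preserves norms, we have chosen finitely many chains.
Let $w(g)\geq3$ bound their norms and the lengths of the relators.

\textit{Step 4: the sweepout.}
If $(\tau,M)$ is the model of the $i$-th sector, then $\alpha_i\tau N_0=N_{i+1}=\alpha_{i+1}N_0$, so that $\alpha_{i+1}\in\alpha_i\tau\mathcal A_0$.
Hence $\alpha_i$ is joined to $\alpha_{i+1}$ by an edge path $\ell_i$ in $\mathcal C$ whose first edge is labeled by $(\tau,M)$, and whose other edges are labeled by pairs $(\tau',N_0)$.
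With $\alpha_{m+1}=\alpha_1$, the path $\ell=\ell_1\cdots\ell_m$ is closed.
As $\mathcal C$ is simply connected, $\ell=\partial\Delta$ for a cellular $2$-chain $\Delta$.

Let $B$ be obtained from $\mathcal C$ by attaching a cone along $\ell$, with one triangle for each edge of $\ell$.
Let $\beta$ be the sum of these triangles minus $\Delta$.
Extend $\Psi$ to $B$, now with values in $C_*(G)$, as follows.
The apex goes to $0$, an edge from the apex to $\alpha$ goes to $\alpha b$, and the triangle on an edge which starts at $\alpha$ and has label $(\tau,M)$ goes to $\alpha q_{\tau,M}$.
Then $\Psi$ is a chain map and satisfies Definition~\ref{width} (ii) with $w=w(g)$.

It remains to identify $\Psi(\beta)$.
Put $z=\alpha_1z_0$ and $b_i=\alpha_ib-\Psi(\ell_1+\cdots+\ell_{i-1})$ for $1\leq i\leq m$.
Let $q_i\in C_4(P/M_i)$ be the sum of the chains $\alpha q_{\tau,M}$ over the edges of $\ell_i$, from which we subtract $\Psi(\Delta)$ when $i=m$.
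This makes sense because $N_{i+1}\subset M_i$.
The sum over the edges of $\ell_i$ has boundary $\alpha_ib+\Psi(\ell_i)-\alpha_{i+1}b$, and $\partial\Psi(\Delta)=\Psi(\ell)$.
Therefore \eqref{system} holds.
Since $\sum q_i=\Psi(\beta)$, Step 2 finishes the proof.
\end{proof}

Next we construct classes of large width in groups of bounded rank.
The use of right-angled pentagons and of words without repeated two-letter subwords follows Wise \cite{Wi}.

\begin{lem}\label{complex}
For every $R>0$ there are a closed hyperbolic $4$-manifold $X$, a compact locally $\mathrm{CAT}(-1)$ piecewise hyperbolic complex $K$, and maps
\[
X\xrightarrow{\ \iota\ }K\xrightarrow{\ \kappa\ }S^4
\]
such that $\pi_1(K)$ is generated by $110$ elements, $\kappa$ is $(\pi/R)$-Lipschitz, and $\kappa\iota$ has degree one.
\end{lem}

\begin{proof}
Let $l$ be the side length of the regular right-angled hyperbolic pentagon.
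By residual finiteness, some closed oriented hyperbolic $4$-manifold $X$ contains an embedded ball of radius $R+2l$.
Let $B_R$ be the concentric ball of radius $R$.
Choose based loops outside the larger ball which generate $\pi_1(X)$.
Cut them into arcs shorter than $l$, and replace each arc by a homotopic path made of two geodesic segments of length $l$.
These segments miss $B_R$.
Identify all their endpoints to a single point $o$.
We obtain a locally $\mathrm{CAT}(-1)$ complex whose fundamental group is generated by finitely many locally geodesic loops of length $l$ based at $o$.

Suppose that $K'$ is any such complex, with generating loops $\gamma_1,\ldots,\gamma_m$, and put $s=\lceil\sqrt m\,\rceil$.
We enlarge $K'$ to a complex of the same kind with $10s$ generating loops.
Attach new loops $y_{j,a}$ of length $l$ at $o$, for $1\leq j\leq10$ and $1\leq a\leq s$.
Assign distinct pairs $(a,b)\in\{1,\ldots,s\}^2$ to the indices $i=1,\ldots,m$, and form the words
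\[
\omega_i=y_{1,a}\,y_{2,b}\,y_{3,a}\,y_{4,b}\cdots y_{9,a}\,y_{10,b}.
\]
No two-letter subword occurs twice among these words.
Three regular right-angled pentagons in a row along a geodesic form a convex polygon with eleven edges of length $l$ and with angles $\pi/2$ or $\pi$.
The middle edge on that geodesic has the angle $\pi$ at both ends.
For each $i$, attach such a polygon by gluing this edge to $\gamma_i$ and the other ten edges to $\omega_i$.
Then $\gamma_i$ is homotopic to $\omega_i$, so the new loops generate the fundamental group.

We check the link condition \cite[Chapter II.5]{BH}.
At $o$, the corners between consecutive letters form a graph $\Lambda$ on the ends of the new loops.
Each edge joins a terminal end to an initial end, no edge is repeated, and all edges have length at least $\pi/2$.
So $\Lambda$ has no cycle shorter than $2\pi$.
The new link at a point of $K'$ is obtained from the old link, together with a disjoint copy of $\Lambda$ if the point is $o$, by attaching arcs of length $\pi$ between points at distance at least $\pi$.
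Indeed, each arc joins either the two directions of some $\gamma_i$ at an interior point of $\gamma_i$, or the old link to $\Lambda$.
Attaching such an arc creates no closed geodesic shorter than $2\pi$, and no new path shorter than $\pi$ between old points.
Hence the new link is $\mathrm{CAT}(1)$.
At an interior point of a new loop, the link consists of two points joined by some number of arcs of length $\pi$.
Thus the enlarged complex is locally $\mathrm{CAT}(-1)$, and the new loops are local geodesics.

Since $10\lceil\sqrt m\,\rceil<m$ for $m>110$, finitely many repetitions give a complex $K$ with at most $110$ generating loops.
Let $\iota$ be the natural map.
On $B_R$ define $\kappa$ in polar coordinates by $(t,v)\mapsto(\pi t/R,v)$, and send the rest of $K$ to the antipode of the image of the center.
This map is $(\pi/R)$-Lipschitz, because $\sin(\pi t/R)\leq(\pi/R)\sinh t$. For a suitable orientation of $S^4$, the map $\kappa\iota$ has degree one.
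\end{proof}

The complex $K$ is aspherical, so $H_4(K;\Z)=H_4(G;\Z)$ for $G=\pi_1(K)$.
The second half of the next proof is the filling argument of Almgren \cite{Al} and Gromov \cite{Gr}.

\begin{prop}\label{wide}
There is a universal constant $c$ with the following property.
If $R\geq\pi$ and the class $\iota_*[X]\in H_4(G;\Z)$ of Lemma~\ref{complex} has width at most $w$, then $R\leq cw$.
\end{prop}

\begin{proof}
Let $\widetilde K$ be the universal cover of $K$, with a base point $\tilde o$.
We define a $G$-equivariant chain map from the homogeneous bar complex of $G$ to the complex of integral currents in $\widetilde K$, one orbit of simplices at a time.
A vertex $x\in G$ goes to $x\tilde o$, and an edge goes to a geodesic segment.
Triangles are filled by Proposition~\ref{currents} (1), and higher simplices by Proposition~\ref{currents} (2).
The masses of the images of simplices of dimensions $2$, $3$ and $4$ are bounded by a universal constant.
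Pushing forward by $\widetilde K\to K\to S^4$, we obtain a chain map $\Phi$ from $C_*(G)$ to the integral currents in $S^4$.
Since $\pi/R\leq1$, there is a universal constant $c_1$ such that
\[
\mathbf M(\Phi(a))\leq\varepsilon\|a\|,\qquad\varepsilon=c_1/R^2,
\]
for all chains $a$ of dimension $2$, $3$ or $4$.

The augmented complex of integral currents in $\widetilde K$ is acyclic by Proposition~\ref{currents} (2).
So any two equivariant, augmentation preserving chain maps to it from a free resolution of $\Z$ are equivariantly homotopic.
Comparing our map with the one given by the simplicial chains of $\widetilde K$, we see that $\Phi$ induces $\kappa_*$ on $H_4$.
Thus, if $(B,\beta,\Psi)$ is as in Definition~\ref{width} for $\iota_*[X]$, then $\Phi\Psi(\beta)=[S^4]$.

For each vertex $v$ of $B$, Proposition~\ref{currents} (3) gives a $3$-current $A(v)$ with boundary $\Phi\Psi(v)$ and mass at most $c_0w\varepsilon$.
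We extend $A$ linearly.
For each edge $e$, the current $\Phi\Psi(e)-A(\partial e)$ is a cycle of mass at most $3c_0w\varepsilon$.
It bounds a $4$-current $A(e)$ of mass at most $3c_0^2w\varepsilon$.
For each $2$-cell $f$, the current $\Phi\Psi(f)-A(\partial f)$ is then a $4$-cycle of mass at most
\[
w\varepsilon+3c_0^2w^2\varepsilon\leq4c_0^2w^2\varepsilon .
\]
If this number were less than the volume of $S^4$, all these cycles would vanish, and we would get $\Phi\Psi(\beta)=A(\partial\beta)=0$.
Therefore $4c_0^2c_1w^2/R^2\geq\operatorname{vol}(S^4)$.
\end{proof}

From now on $r=110$, and $h$ and $k_0$ are given by Proposition~\ref{embed}.

\begin{prop}\label{splitting}
Let $k\geq k_0$. Let $(Y,\xi)$ be $Y_{h,k}$, or the result of Legendrian surgery on a null-homotopic knot in $Y_{h,k}$.
For every Heegaard splitting $\mathcal H$ of $Y$ of genus $g\geq2$, there is a Stein filling of $(Y,\xi)$ on which no achiral Lefschetz fibration induces a splitting isotopic to $\mathcal H$.
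\end{prop}

\begin{proof}
Take $R>\max\{\pi,c\,w(g)\}$, and let $X$, $K$, $\iota$ be as in Lemma~\ref{complex}.
Write $X=V_1\cup(-V_2)$ as in Proposition~\ref{baykur}.
Apply Proposition~\ref{embed} to $V_1$ and the homomorphism $\pi_1(V_1)\to G=\pi_1(K)$ induced by $\iota$.
If $Y$ is a surgery on $Y_{h,k}$, attach the corresponding Stein handle as well. The homomorphism extends over it, because the knot is null-homotopic.
We obtain a cobordism $C$ from $\partial V_1$ to $(Y,\xi)$, built from Stein handles.
Since $K$ is aspherical, $\iota|_{V_1}$ extends to a map $V_1\cup C\to K$.

As $V_1$ and $V_2$ have the same contact boundary, both $W_1=V_1\cup C$ and $W_2=V_2\cup C$ are Stein fillings of $(Y,\xi)$.
Map $Z=W_1\cup_Y(-W_2)$ to $K$ by using $\iota$ on $V_1$ and $V_2$, and the same extension on both copies of $C$.
These two copies have opposite orientations, so their fundamental chains cancel, and the image of $[Z]$ is $\iota_*[X]$.

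If both $W_1$ and $W_2$ had achiral Lefschetz fibrations inducing $\mathcal H$ up to isotopy, then $\iota_*[X]$ would have width at most $w(g)$ by Proposition~\ref{narrow}.
This contradicts Proposition~\ref{wide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Myers \cite{My}, every free homotopy class in $Y_{h,k_0}$ contains a knot with hyperbolic complement. Take a null-homotopic one.
It has Legendrian representatives with arbitrarily negative Thurston--Bennequin invariant.
By Thurston's hyperbolic Dehn surgery theorem, the corresponding Legendrian surgeries are hyperbolic for all but finitely many framings.
They include infinitely many manifolds, since the order of the torsion of $H_1$ tends to infinity.
Let $(Y,\xi)$ be one of these hyperbolic surgeries.

Suppose that $p(W)\leq g_0$ for all Stein fillings $W$ of $(Y,\xi)$.
By a theorem of Li \cite{Li}, a closed orientable irreducible atoroidal $3$-manifold has only finitely many Heegaard splittings of each genus, up to isotopy.
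By the Reidemeister--Singer theorem, the splittings of $Y$ of genus at most $g_0$ therefore have a common stabilization $\mathcal H$, which we may take of genus at least $2$.
After stabilizing the fibrations, every Stein filling of $(Y,\xi)$ has an achiral Lefschetz fibration which induces $\mathcal H$.
This contradicts Proposition~\ref{splitting}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A stabilization raises the first Betti number of the page by one.
So the open books in question yield only manifolds of bounded page size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
Let $Y=Y_{h,k}$ with $k\geq k_0$, and suppose that finitely many open books yield all of its Stein fillings.
We may assume that each of them is an open book on $Y$. Let $\mathcal H_1,\ldots,\mathcal H_m$ be their Heegaard splittings.
Then every Stein filling has a Lefschetz fibration which induces $f(\mathcal H_j)$ for some $j$ and some diffeomorphism $f$ of $Y$.

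The manifold $Y$ is Seifert fibered over a surface of positive genus, so it is Haken.
Its mapping class group is therefore generated by finitely many elements $f_1,\ldots,f_s$ (see \cite{Mc}).
Let $\mathcal H$ be a common stabilization, of genus at least $2$, of all the $\mathcal H_j$ and all the $f_i(\mathcal H_1)$.
Both $\mathcal H$ and $f_i(\mathcal H)$ are stabilizations of $f_i(\mathcal H_1)$ of the same genus, so they are isotopic.
Hence every diffeomorphism of $Y$ preserves $\mathcal H$ up to isotopy, and every $f(\mathcal H_j)$ stabilizes to $\mathcal H$.
As before, this contradicts Proposition~\ref{splitting}.
\end{proof}

\begin{rem}
The obstruction depends on the fundamental groups of the fillings, and the construction gives no upper bound for their Euler characteristics.
We do not know the answer to Question~\ref{question} if only simply connected fillings are considered, or only fillings of a given Euler characteristic.
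\end{rem}

\end{document}
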